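# The sharp threshold for the Warning Propagation formula in the planted bisection model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the planted bisection model with expected internal degree $a$, expected external degree $b$, and large $d=a+b$. We prove an exact formula for the limiting minimum bisection width whenever $(a-b)^2/d\ge\ln(2d/\pi)+d^{-1/5}$. We also prove that the formula fails on an interval ending at $\ln(2d/\pi)-d^{-1/5}$. The best previous theorem assumed $a-b\ge c\sqrt{a\ln a}$ with an unspecified large constant $c$. Our result also corrects the treatment of ties in the formula stated there.

## 1. Introduction

Fix $a>b\ge0$. Choose $\sigma\in\{\pm1\}^n$ uniformly subject to $|\sum_v\sigma_v|\le1$. Form $G$ by joining each pair $u,v$ independently, with probability $2a/n$ if $\sigma_u=\sigma_v$ and $2b/n$ otherwise. Let $\operatorname{bis}(G)$ be the minimum bisection width. Put
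$$d=a+b,\qquad s=a-b,\qquad \lambda=s^2/d,\qquad \lambda_c=\ln(2d/\pi).$$

Let $\psi(z)=\max(-1,\min(1,z))$. For a law $p$ on $\{-1,0,1\}$, take independent variables
$$N_+\sim\mathrm{Po}(ap_1+bp_{-1}),\qquad N_-\sim\mathrm{Po}(ap_{-1}+bp_1).$$
The Warning Propagation map $\mathcal T$ sends $p$ to the law of $\psi(N_+-N_-)$. Define
$$\varphi(p)=\tfrac12\mathbb E\min(N_+,N_-),\qquad \Phi(p)=\tfrac12\mathbb E\big[\min(N_+,N_-)\mathbf 1\{N_+\ne N_-\}\big].$$

### Previous results

Coja-Oghlan, Cooley, Kang and Skubch [1, Theorem 1.1], building on [2], state the following. Suppose that $a$ is large and $a-b\ge c\sqrt{a\ln a}$ for a sufficiently large constant $c$. Then $\mathcal T$ has a unique fixed point $p^*$ with $p_1^*\ge1-a^{-10}$, and $\operatorname{bis}(G)/n\to\varphi(p^*)$ in probability. (Our $a,b$ are their $d_+,d_-$.) To my knowledge this range has not been enlarged since.

For fixed $\lambda$, Sen [3], extending [4], obtained $\operatorname{bis}(G)/n=d/4-C^*(\lambda)\sqrt d+o(\sqrt d)$, where $C^*$ is a spin glass ground state energy. This does not determine the limit at any fixed degree. Convergence of Warning Propagation itself under a stability condition is proved in [5], but convergence does not imply optimality of the resulting cut.

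### New results

Let $\mathcal P=\{p:\ p_0\le5/d,\ p_0+2p_{-1}\le d^{-1/2}\}$.

**Theorem 1.** There are absolute constants $d_0$ and $\gamma_0\in(0,1)$ such that the following holds for $d\ge d_0$ and $\lambda\ge\lambda_c-1$. The map $\mathcal T$ has a unique fixed point $p^*$ in $\mathcal P$, and its iterates from the point mass at $1$ converge to $p^*$. Moreover:

**(a)** If $\lambda\ge\lambda_c+d^{-1/5}$, then $\operatorname{bis}(G)/n\to\Phi(p^*)$ in probability.

**(b)** If $\lambda=\lambda_c-\gamma$ with $d^{-1/5}\le\gamma\le\gamma_0$, then with high probability (w.h.p.)
$$\frac{\operatorname{bis}(G)}n\le\Phi(p^*)-\frac{\gamma}{40d}.$$

Thus part (a) is best possible among hypotheses of the form $\lambda\ge\lambda_0(d)$, up to an additive $2d^{-1/5}$. We make no claim about $\operatorname{bis}(G)$ for the remaining values of $\lambda$.

**The optimal constant.** The hypothesis $a-b\ge c\sqrt{a\ln a}$ guarantees the formula for all large $a$ *if and only if $c>\sqrt2$*. Indeed, it implies $\lambda\ge(c^2/2)\ln(d/2)$, so (a) applies when $c>\sqrt2$. On the other hand, (b) applies at $\lambda=\lambda_c-d^{-1/5}$, where $s^2=2a(\ln a+\ln(4/\pi)+o(1))>2a\ln a$.

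**A correction.** The fixed point of [1] lies in $\mathcal P$, so it is our $p^*$. But $\Phi(p^*)<\varphi(p^*)$ whenever $b>0$. Hence the value printed in the arXiv version of [1] is too large. (I have not compared the formula in the journal version.)

The discrepancy comes from tied vertices. Take a two-edge path whose ends are frozen to $+1$ and $-1$. Each of its three vertices receives one opposing message, so the count in [1, Proposition 2.2] gives $3/2$, whereas the cut has size $1$. We therefore prove (a) in its whole range, without using the main theorem of [1].

**Method.** For (a), we replace the core of [1, 2] by two barriers, obtained by running Warning Propagation in opposite external fields. Submodularity then moves an optimal bisection between the barriers.

For (b), we bias the messages towards one side and restore balance by sending all tied vertices to the other side. This resembles the use of small components in [9]. A minimal displacement argument in the style of Goebel [8] turns the biased message distribution into an actual bisection.

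The Bethe functional and the stability criterion come from the cavity method [6, 7]. The use of contraction on the limiting tree follows [1].

## 2. Messages on the limiting tree

Throughout, $d$ is large and $\lambda\ge\lambda_c-1$. Constants in $O(\cdot)$ are absolute, and $\tilde O(\cdot)$ also hides a fixed power of $\ln d$. The notation $o_d(\cdot)$ refers to $d\to\infty$. Set
$$\rho=\frac{e^{-\lambda/2}}{\sqrt{2\pi d}},\qquad \kappa=2d\rho=e^{(\lambda_c-\lambda)/2}<2,\qquad \eta=d^{-1/4},\qquad L=\lceil\ln^3d\rceil .$$
Let $\operatorname{sg}z=1$ for $z>0$ and $\operatorname{sg}z=-1$ for $z\le0$.

### Rules

Let $T$ be the Galton–Watson tree whose root has a uniform type $\sigma\in\{\pm1\}$, and in which each vertex has $\mathrm{Po}(a)$ children of its own type and $\mathrm{Po}(b)$ of the other type. Write $\mathbb P_i,\mathbb E_i$ for conditioning on $\sigma=i$. Vertices of $T$ and $G$ carry i.i.d. marks, and we add fresh independent marks when needed.

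We use the standard local convergence of $G$ to $T$ (see [1, Lemma 2.3] for the unmarked case). The vertex average of a bounded measurable function of the marked radius-$r$ ball converges in probability to its expectation on $T$. Ball sizes have second moments bounded in $n$, so this extends to functions bounded by the degree.

A *rule* $m$ is a measurable function from rooted, typed, marked trees to $[-1,1]$. The root type $\sigma$ is an example. A *field* $F$ is a real function of the marks at the root. Writing $T_u$ for the subtree at $u$, define
$$Sm=\sum_{u\text{ child of the root}}m(T_u),\qquad \Psi_Fm=\psi(F+Sm),$$
$$D(m,\tilde m)=d\,\mathbb E|m-\tilde m|,\qquad h(m)=d\,\mathbb Em,\qquad g(m)=s\,\mathbb E[\sigma m].$$
Given $\sigma=i$, the sum $Sm$ is compound Poisson with jump intensity
$$\nu_i(\cdot)=\mathbb E\big[(d+is\sigma)\mathbf 1\{m\in\cdot\}\big],\qquad\text{so that}\qquad \int x\,d\nu_i=h+ig.\tag{1}$$

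Let $T'$ be a second copy of $T$ with $\mathbb P(\sigma'=\sigma)=a/d$, conditionally independent of $T$ given the root types. Primes on rules and fields denote evaluation on $T'$. The Mecke formula for Poisson processes gives
$$\mathbb E\sum_{u\text{ child of the root}}f(T\setminus T_u,T_u)=d\,\mathbb Ef(T,T').\tag{2}$$
Also, if $Z_t$ is compound Poisson with intensity $\nu+t\Delta$, then
$$\frac{d}{dt}\mathbb Ef(Z_t)=\int\mathbb E[f(Z_t+x)-f(Z_t)]\,\Delta(dx).\tag{3}$$

Call a field *admissible* if $\mathbb Ee^{|F|/L}\le10$. Call a rule *admissible* if
$$\mathbb P(|m|<1)\le5/d,\qquad \mathbb E[1-\sigma m]\le d^{-1/2},\qquad |h(m)|\le d^{1/4}.\tag{4}$$
For a given family of marks, the admissible rules form a complete metric space under $D$. The *$t$-mixture* of $m$ and $\tilde m$ uses $\tilde m$ if a fresh uniform mark at the root is at most $t$, and uses $m$ otherwise. Mixtures of admissible rules are admissible.

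### The sum of the messages

Let $m,F$ be admissible and put $Z=F+Sm$. Given $\sigma=i$, the variable $iSm$ has mean at least $0.99s$, variance at most $d$, and jumps bounded by $1$. Bernstein's inequality gives
$$\mathbb P_i(iSm\le\zeta s)\le\exp\big(-\tfrac38(0.99-\zeta)^2\lambda\big)\qquad(0\le\zeta\le0.99).\tag{5}$$
Call the parameters *strong* if $\lambda>40\ln d$, and *moderate* otherwise. In the strong case, (5) with $\zeta=1/2$ and the moment bound on $F$ give
$$\mathbb P_i(iZ\le s/4)\le d^{-3}.\tag{6}$$
In the moderate case, $g=s+\tilde O(1)$ and $\nu_i((-1,1))\le10$. Hence (1) gives, in total variation,
$$\|\nu_i-a\delta_i-b\delta_{-i}\|=O(|h|)+\tilde O(1).\tag{7}$$

**Lemma 2.** In the moderate case, let $Y$ be the difference of independent Poisson variables with means $\alpha=a+O(d^{1/4})$ and $\beta=b+O(d^{1/4})$. Put $\vartheta=\frac12\ln(\alpha/\beta)=\Theta(\sqrt{\ln d/d})$. For all integers $k$,
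$$\mathbb P(Y=k)\le2\rho e^{\vartheta k},\qquad \mathbb P(Y=k)=\rho\big(1+\tilde O(\eta)e^{\eta|k|}\big).$$

*Proof.* Put $V=2\sqrt{\alpha\beta}=d+O(d^{1/4})$. Exponential tilting and Fourier inversion give
$$\mathbb P(Y=k)=e^{-(\sqrt\alpha-\sqrt\beta)^2}e^{\vartheta k}\cdot\frac1{2\pi}\int_{-\pi}^{\pi}e^{-V(1-\cos t)}\cos(kt)\,dt.$$
Here $(\sqrt\alpha-\sqrt\beta)^2=\lambda/2+\tilde O(\eta)$. The last factor is largest at $k=0$. By Laplace's method and $1-\cos kt\le k^2t^2/2$, it equals $(2\pi V)^{-1/2}(1+O((1+k^2)/d))$. Both claims follow, because $\vartheta=\tilde O(\eta^2)$ and $k^2/d=\eta^2(\eta k)^2$. ∎

In the moderate case, given $\sigma=i$, write $Z=iY+R$, where $iY$ collects the messages equal to $\pm1$. By (7), Lemma 2 applies to $Y$. The remainder $R$ is independent of $Y$, and $\mathbb E_ie^{\eta|R|}=O(1)$. A half-open unit interval contains exactly one point of any translate of $\mathbb Z$, so
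$$\mathbb P_i(y<Z\le y+1)=\rho\big(1+\tilde O(\eta)e^{\eta|y|}\big)\qquad(y\in\mathbb R).\tag{8}$$
The derivative of $\psi$ is $\mathbf 1_{(-1,1]}$ almost everywhere. Integrating (8) therefore gives
$$\mathbb E_i[\psi(Z+x)-\psi(Z+y)]=2\rho(x-y)(1+\tilde O(\eta))\qquad(|x|,|y|\le2).\tag{9}$$

**Lemma 3.** Let $m,\tilde m,F$ be admissible.

1. $D(\Psi_Fm,\Psi_F\tilde m)\le(\kappa+\tilde O(\eta))D(m,\tilde m)$.
2. The rule $\Psi_Fm$ satisfies the first two conditions of (4), and $|h(\Psi_Fm)|\le(\kappa+\tilde O(\eta))d^{1/4}+O(L)$. In the moderate case,
$$h(\Psi_0m)=\kappa h(m)+\tilde O(\eta)(1+|h(m)|).\tag{10}$$
3. $\mathcal T$ is a contraction of $\mathcal P$ in a suitable norm.

*Proof.* For part 1, let $m_t$ be the $t$-mixture and $Z_t=F+Sm_t$. As $t$ increases, the children switch from $m$ to $\tilde m$ one at a time. The triangle inequality and (2) give
$$\mathbb E|\Psi_Fm-\Psi_F\tilde m|\le d\int_0^1\mathbb E|\psi(Z_t+m')-\psi(Z_t+\tilde m')|\,dt.$$
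Condition on $\sigma$ and $T'$, and apply (9) or (6).

In the strong case, part 2 follows from (6). In the moderate case, (8) gives $\mathbb P(|Z|<1)\le5/d$. Summing the first bound of Lemma 2 gives $\mathbb P_i(iZ<1)=O(\rho/\vartheta)=o_d(d^{-1/2})$. These are the first two conditions.

To prove (10), interpolate by mixtures from the rule $\sigma$ to $m$, noting that $h(\Psi_0\sigma)=0$ by symmetry. The difference of intensities is bounded by (7) and has first moment $h+i(g-s)$. Apply (3) and (9), and average over $i$. Finally, by (8), adding the field changes $h(\Psi_0m)$ by $O(d\rho\,\mathbb E[|F|e^{\eta|F|}])=O(L)$.

For part 3, represent $p\in\mathcal P$ by the admissible rule $m=\sigma\xi$, where $\xi$ is a mark with law $p$. Then $Y=\sigma Sm$ has the law of $N_+-N_-$, so part 2 gives $\mathcal T\mathcal P\subseteq\mathcal P$.

Use the coordinates $(g,dp_0)$ on the compact convex set $\mathcal P$. The two Poisson means are $(d-dp_0\pm g)/2$, and $\mathcal Tp$ has coordinates $(s\mathbb E\psi(Y),d\,\mathbb P(Y=0))$. By (3), the derivatives of these with respect to the two means are
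$$s\,\mathbb E[\psi(Y\pm1)-\psi(Y)]\qquad\text{and}\qquad d\,[\mathbb P(Y=\mp1)-\mathbb P(Y=0)].$$
All are $\tilde O(\eta)$, by Lemma 2 or (6). ∎

Part 3 proves the assertions about $p^*$ in Theorem 1. From now on, write $\Phi=\Phi(p^*)$.

## 3. From messages to cuts

**Lemma 4.** For real $z,z'$, put $\mu=\psi(z)$, $\mu'=\psi(z')$, $x=\operatorname{sg}(z+\mu')$ and $x'=\operatorname{sg}(z'+\mu)$. Then
$$2\cdot\mathbf 1\{x\ne x'\}=|\mu+\mu'|-x\mu'-x'\mu,\qquad xx'\ge x\mu'.$$

*Proof.* Monotonicity of $\psi$ gives $x(\mu+\mu')\ge0$ and $x'(\mu+\mu')\ge0$. This settles the case $x=x'$. If $x=1$ and $x'=-1$, then $\mu+\mu'=0$ and $z>-\mu'=\psi(z)$, which forces $\mu=1$ and $\mu'=-1$. By symmetry, $(\mu,\mu')=(x,x')$ whenever $x\ne x'$, and both claims follow. ∎

Call $m$ *stationary for $F$* if $(\sigma,\Psi_Fm)$ and $(\sigma,m)$ have the same law. With $Z=F+Sm$, define
$$\mathcal C(m,F)=\tfrac d2\,\mathbb P\big(\operatorname{sg}(Z+m')\ne\operatorname{sg}(Z'+m)\big),$$
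$$\mathcal B(m,F)=\tfrac d4\mathbb E|m+m'|-\tfrac12\mathbb E|Z|+\tfrac12\mathbb E[F\operatorname{sg}Z].$$
Note that $\mathcal B$ depends only on the laws of $(\sigma,m)$ and $F$.

**Lemma 5.** Let $m,F$ be admissible.

1. If $\mathbb E\operatorname{sg}Z=0$, then for every $\delta>0$, w.h.p. $\operatorname{bis}(G)/n\le\mathcal C(m,F)+\delta$.
2. If $m$ is stationary for $F$, then $|\mathcal C-\mathcal B|\le d\,\mathbb P(m\ne\Psi_Fm)\max_i\mathbb P_i(|Z|\le1)$.
3. If $\sigma m$ has law $p^*$ given either value of $\sigma$, then $\mathcal B(m,0)=\Phi$.

*Proof.* For part 1, label each vertex of $T$ by the value of $\operatorname{sg}Z$ in the tree rerooted at that vertex. By (2), half the expected number of cut edges at the root is $\mathcal C$.

Approximate $\operatorname{sg}Z$ in probability by a $\pm1$-valued function of a ball of bounded radius. This also approximates the labels at both ends of an edge, because by (2) the tree seen from either end has density $\deg/d$ with respect to $T$. Apply this function at every vertex of $G$. For any $\delta_1>0$, a good enough approximation gives w.h.p. a cut of size at most $(\mathcal C+\delta_1)n$ and imbalance at most $\delta_1n$. Rebalancing with vertices of degree at most $4d$ costs $O(d\delta_1n)$ edges.

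For part 2, replace $m,m'$ in the definition of $\mathcal C$ by $\mu=\psi(Z)$ and $\mu'=\psi(Z')$, keeping $Z,Z'$ unchanged. The first label can change only if $m'\ne\mu'$ and $|Z|\le1$, and similarly for the second. This accounts for the stated error. By Lemma 4, the resulting quantity is
$$\tfrac d4\mathbb E|\mu+\mu'|-\tfrac d2\mathbb E[\mu'\operatorname{sg}(Z+\mu')].$$
By stationarity and (2), this equals $\frac d4\mathbb E|m+m'|-\frac12\mathbb E[(Sm)\operatorname{sg}Z]=\mathcal B$.

For part 3, take $Z\in\mathbb Z$ and $m'\in\{0,\pm1\}$. Checking cases gives
$$|\psi(Z)+m'|=|\psi(Z)|+m'\psi(Z+m')-|m'|\mathbf 1\{Z+m'=0\}.$$
Let $N$ be the number of children with nonzero message. Stationarity and (2) yield
$$d\,\mathbb E|m+m'|=\mathbb EN+\mathbb E|Z|-\mathbb E[N\mathbf 1\{Z=0\}].$$
Hence $\mathcal B=\frac14\mathbb E[(N-|Z|)\mathbf 1\{Z\ne0\}]$. This is $\Phi$, since $(N,\sigma Z)$ has the law of $(N_++N_-,N_+-N_-)$. ∎

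## 4. Proof of Theorem 1(a)

Here $\kappa\le1-d^{-1/5}/3$. By Lemma 3, for each admissible $F$ the map $\Psi_F$ preserves admissibility and contracts $D$ by the factor $\kappa_0=1-d^{-1/5}/4$. Let $m_F=\lim_t\Psi_F^t\sigma$ be its fixed point. Given $\sigma$, the variable $\sigma m_0$ has law $p^*$. Thus $\mathcal C(m_0,0)=\mathcal B(m_0,0)=\Phi$.

### The upper bound

Let $F$ be uniform on $[-\delta,\delta]$. Then $F+Sm_F$ is symmetric and has no atoms, so Lemma 5(1) applies. Contraction gives $D(m_F,m_0)\le d\delta/(1-\kappa_0)$. Therefore $\mathcal C(m_F,F)=\mathcal B(m_F,F)\to\Phi$ as $\delta\to0$. It follows that, w.h.p.,
$$\operatorname{bis}(G)\le n\Phi+o(n).\tag{11}$$

### The barriers

For $H\in\{-L,0,L\}$, run Warning Propagation on $G$ in the constant field $H$:
$$\mu^{H,0}_{u\to v}=\sigma_u,\qquad \mu^{H,j+1}_{u\to v}=\psi\Big(H+\sum_{w\sim u,\ w\ne v}\mu^{H,j}_{w\to u}\Big).$$
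After $t$ rounds, put $Z_v^H=H+\sum_{u\sim v}\mu^{H,t}_{u\to v}$ and $y_v^H=\operatorname{sg}Z_v^H$. By monotonicity, $y^{-L}\le y^0\le y^L$.

For the rest of this section, $o(n)$ and "w.h.p." refer to convergence in probability as first $n\to\infty$ and then $t\to\infty$. Local convergence gives
$$\operatorname{cut}(y^0)=n\Phi+o(n),\qquad \sum_vy_v^0=-np_0^*+o(n).\tag{12}$$

Call $v$ *good* if, for all three values of $H$, all messages into and out of $v$ agree at times $t$ and $t+1$. The messages are integers, and $D(\Psi_H^t\sigma,\Psi_H^{t+1}\sigma)\le2d\kappa_0^t$. So there are $o(n)$ bad vertices. By Cauchy–Schwarz, their total degree is $o(n)$, and for fixed $r$ only $o(n)$ vertices lie within distance $r$ of them.

Let $A$ be the adjacency matrix. Summing the inequality of Lemma 4 over the edges at a good vertex $v$ gives
$$y_v^H\big((Ay^H)_v+H\big)\ge|Z_v^H|.\tag{13}$$
If $\tilde x$ arises from a labelling $x$ by flipping a set $U$, and $z=x\mathbf 1_U$, then
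$$\operatorname{cut}(\tilde x)-\operatorname{cut}(x)=z^{\mathsf T}Ax-z^{\mathsf T}Az.\tag{14}$$

### Step 1: an optimal bisection is close to $y^0$

Let $\tau$ be a minimum bisection. Choose its global sign so that $U=\{v:\tau_v\ne y_v^0\}$ has size $\delta n\le n/2$. We claim that w.h.p. $\delta<\delta_0:=(\ln^2d)/d$.

Suppose that $\delta\ge\delta_0$, and put $\ell=\ln(2e/\delta)$. At most $e^{\delta n\ell}$ vectors $z\in\{0,\pm1\}^n$ have support of size $\delta n$. For each of them, given $\sigma$, the quantity $\frac12z^{\mathsf T}Az$ is a sum of independent terms bounded by $1$, with variance at most $d\delta^2n$. Bernstein's inequality and a union bound show that w.h.p., for all $\delta\ge\delta_0$ and all such $z$,
$$z^{\mathsf T}Az\le\frac dn\Big(\sum_vz_v\Big)^2+s\delta^2n+O\big(\delta n(\sqrt{d\delta\ell}+\ell)\big).$$

Take $z=(y^0-\tau)/2$. By (12), $|\sum_vz_v|\le3n/d$. By (11) and (12), $\operatorname{cut}(\tau)\le\operatorname{cut}(y^0)+o(n)$. Using (13), (14) and $\ell\le d\delta$, we obtain
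$$\frac1{|U|}\sum_{v\in U}|Z_v^0|\le s\delta+O\big(\sqrt{d\delta\ell}\big).\tag{15}$$
The empirical law of the $Z_v^0$ converges to the law of $S\Psi_0^t\sigma$. This contradicts (15) in each of three cases.

* *$\delta\ge d^{-1/100}$.* By (5), at most $2d^{-0.03}n$ vertices have $|Z_v^0|\le0.7s$. So the left side is at least $0.6s$. The right side is at most $s/2+O(\sqrt d)=(1/2+o_d(1))s$.
* *$\delta<d^{-1/100}$, strong case.* By (6), the left side is at least $s/8$. The right side is $o_d(s)$.
* *$\delta<d^{-1/100}$, moderate case.* By Lemma 2, there is an absolute $C$ such that at most $CKn/d$ vertices have $|Z_v^0|\le K$, for all $1\le K\le\sqrt{d/\ln d}$. Take $K=\min\{\delta d/(2C),\sqrt{d/\ln d}\}$. The left side is at least $K/2$. The right side is $o_d(K)$, because $s=O(\sqrt{d\ln d})$ and $\ln^2d\le\delta d\le d^{0.99}$.

This proves the claim.

### Step 2: moving $\tau$ between the barriers

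W.h.p. every set $W$ of at most $\delta_0n$ vertices spans $e(W)\le L|W|/2$ edges. To see this, let $k\le\delta_0n$ and $\xi_k=2edk/(Ln)\le1/e$. The probability that some $k$-set violates the bound is at most
$$\Big(\frac{en}k\,\xi_k^{L/2}\Big)^k=\Big(\frac{2e^2d}L\,\xi_k^{L/2-1}\Big)^k\le\xi_k^k,$$
and $\sum_k\xi_k^k\to0$.

For any labelling $x$, let $W=\{v:x_v>y_v^L\}$. Submodularity of the cut function and (14) give
$$\operatorname{cut}(x\wedge y^L)-\operatorname{cut}(x)\le\operatorname{cut}(y^L)-\operatorname{cut}(x\vee y^L)=2e(W)+\sum_{v\in W}(Ay^L)_v.\tag{16}$$
By (13), every good vertex contributes at most $-L$ to the last sum. The symmetric bound holds for $x\vee y^{-L}$, with $W=\{v:x_v<y_v^{-L}\}$.

Apply these two projections to $\tau$ in turn. Both sets $W$ lie in $U$, so both satisfy $2e(W)\le L|W|$. We obtain a labelling $\hat\tau$ with
$$y^{-L}\le\hat\tau\le y^L,\qquad \operatorname{cut}(\hat\tau)\le\operatorname{bis}(G)+o(n).\tag{17}$$

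### Step 3: optimising between the barriers

Let $x$ minimise the cut subject only to $y^{-L}\le x\le y^L$. Among minimisers, choose one with the fewest $+1$ labels.

Fix $r\le t$. All but $o(n)$ vertices $v$ have a tree as their ball of radius $r+t+2$, and have only good vertices within distance $r$. Fix such a $v$. Consider minimising the cut, without the barriers, over all labellings that agree with $x$ at distance at least $r$ from $v$.

Every minimiser of this problem lies between the barriers. Otherwise the set $W$ in (16), or in its symmetric version, would induce a nonempty forest of good vertices. Projection would then change the cut by at most $2e(W)-L|W|<0$.

Hence $x$ solves this problem too. Its minimisers are closed under $\wedge$, by submodularity, so $x$ is the least one. Thus $x_v=\operatorname{sg}z_v$, where $z_v$ is the optimal cost with $v$ labelled $-1$ minus the optimal cost with $v$ labelled $+1$.

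Dynamic programming computes $z_v$ as follows. Each vertex $u$ at depth $r$ sends $x_u$ to its parent. Each intermediate vertex sends $\psi$ of the sum it receives. Then $z_v$ is the sum received by $v$. This computation is monotone in the boundary values.

Root the ball at $v$. In $Z_u^{\pm L}$, the message from the parent of $u$ has absolute value at most $1$. So at each vertex $u$ of depth $r$,
$$(\Psi_{-L-2}\Psi_{-L}^t\sigma)(T_u)\le y_u^{-L}\le x_u\le y_u^L\le(\Psi_{L+2}\Psi_L^t\sigma)(T_u).$$
Call the two outer rules $m^-$ and $m^+$. Both are admissible, and
$$S\Psi_0^{r-1}m^-\le z_v\le S\Psi_0^{r-1}m^+.$$
By contraction, each of these integer bounds differs from $S\Psi_0^t\sigma$ with probability at most $2d\kappa_0^{r-1}$ on $T$. Therefore $x$ and $y^0$ differ on at most $4d\kappa_0^{r-1}n+o(n)$ vertices of $G$.

Since $r$ is arbitrary, they differ on $o(n)$ vertices, and these have total degree $o(n)$. By (12) and (17),
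$$\operatorname{bis}(G)\ge\operatorname{cut}(x)-o(n)=n\Phi-o(n).$$
Together with (11), this proves part (a). ∎

## 5. Proof of Theorem 1(b)

Put $\varepsilon=\kappa-1=e^{\gamma/2}-1$, so that $\gamma/2\le\varepsilon\le\gamma_0$. The parameters are moderate. Write $\mathcal E$ for any quantity of size $O(\varepsilon^{3/2})+\tilde O(\eta)$. Since $\varepsilon\ge d^{-1/5}/2$, we can make $|\mathcal E|/\varepsilon$ as small as we like by choosing $\gamma_0$ small and then $d_0$ large.

In this section, all rules take values in $J=\{0,\pm\frac12,\pm1\}$.

### Step 1: a biased stationary law with balanced labels

For $|q|\le2$, define a field $F_q$ by $F_q=-\frac12\mathrm{Po}(q)$ if $q\ge0$, and $F_q=\frac12\mathrm{Po}(-q)$ if $q<0$. Let $\mathcal K$ be the set of laws of $(\sigma,m)$ on $\{\pm1\}\times J$ for which $\sigma$ is uniform, (4) holds, and $h\in[\frac14,1]$. This set is nonempty, compact and convex.

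For a law in $\mathcal K$, (3) and (9) show that $h(\Psi_{F_q}m)$ has derivative $-\kappa/2+\tilde O(\eta)$ in $q$ for $q\ne0$. So it is strictly decreasing, and by (10),
$$h(\Psi_{F_q}m)=\kappa(h-q/2)+\tilde O(\eta).\tag{18}$$
Hence for each $t\in[\frac14,1]$ there is a unique $q\in[-2,2]$ with $h(\Psi_{F_q}m)=t$. It depends continuously on $t$ and on the law.

With this $q$ and $Z=F_q+Sm$, consider the map
$$\big(\operatorname{Law}(\sigma,m),\,t\big)\longmapsto\big(\operatorname{Law}(\sigma,\psi(Z)),\ \Pi(t-\mathbb E\operatorname{sg}Z)\big),$$
where $\Pi$ is the projection onto $[\frac14,1]$. By Lemma 3(2), it sends $\mathcal K\times[\frac14,1]$ to itself. It is continuous, because the law of $Z$ on $\frac12\mathbb Z$ varies continuously in total variation.

Brouwer's theorem gives a fixed point. There $m$ is stationary for $F=F_q$, and $h=t$. By (18),
$$h-q/2=h/\kappa+\tilde O(\eta),\qquad q=2\varepsilon h/\kappa+\tilde O(\eta).\tag{19}$$
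In particular $0<q=O(\varepsilon)$.

Put $\Lambda=q+d\,\mathbb P(|m|=\frac12)$ and $\omega=\frac12(1-e^{-2\Lambda})$. Given either root type, the number of jumps $\pm\frac12$ in $Z$ is Poisson with mean $\Lambda+O(s/d)$. It is therefore odd with probability $\omega+O(s/d)$. Applying Lemma 2 to the decomposition $Z=iY+R$ gives
$$\mathbb P_i(Z=0)=\rho(1-\omega+\tilde O(\eta)),\qquad \mathbb P_i(Z=j)=\rho(\omega+\tilde O(\eta))\quad(j=\pm\tfrac12).\tag{20}$$
By stationarity, (20) also holds with $m$ in place of $Z$. Consequently
$$-\tfrac12\ln(1-2\omega)=\Lambda=q+\kappa\omega+\tilde O(\eta).$$
The left side is $\omega+\omega^2+\frac43\omega^3+\cdots$. This gives first $\omega=O(\sqrt\varepsilon)$, and then $\omega^2=q+\mathcal E$.

Next, (20) gives
$$\mathbb E\operatorname{sg}Z=\mathbb E\psi(Z)-\mathbb P(Z=0)+\tfrac12\mathbb P(Z=\tfrac12)-\tfrac12\mathbb P(Z=-\tfrac12)=\rho\Big(\frac{2h}\kappa-1+\omega+\tilde O(\eta)\Big).$$
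This is negative if $h=\frac14$ and positive if $h=1$. Either would contradict $h=\Pi(h-\mathbb E\operatorname{sg}Z)$. So $h$ is an interior point, and we conclude that
$$\mathbb E\operatorname{sg}Z=0,\qquad h=\tfrac12+O(\sqrt\varepsilon),\qquad q=\varepsilon+\mathcal E,\qquad \omega^2=\varepsilon+\mathcal E.\tag{21}$$

### Step 2: this law has a smaller value of $\mathcal B$

Let $m_*$ be a rule as in Lemma 5(3). Put $Z_*=Sm_*$ and $g_*=g(m_*)$. Then $h(m_*)=0$, and (20) holds for $Z_*$ and $m_*$ with $\omega=0$.

Let $\Delta_i$ be the jump intensity of $Z$ minus that of $Z_*$, given $\sigma=i$. Here the field counts as mass $q$ at $-\frac12$. By (7), (1) and (20),
$$\|\Delta_i\|=\tilde O(1),\qquad \int x\,d\Delta_i=h-\frac q2+i(g-g_*),\qquad \int x^2\,d\Delta_i=\frac{q-\kappa\omega}4+\tilde O(\eta).$$
The last identity uses $\int(1-x^2)\,d\nu_i=d\rho(1+\omega/2)+\tilde O(\eta)$.

Linear interpolation between the two intensities corresponds to a mixture of $m_*$ and $m$ in the field $F_{tq}$. So (9) holds along the interpolation. Stationarity and (3) now give
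$$g-g_*=s\,\mathbb E[\sigma\psi(Z)-\sigma\psi(Z_*)]=\tilde O(s\rho)=\tilde O(\eta^2).\tag{22}$$

*The vertex term.* Let $\chi(z)=|z|+\frac12(1-|z|)_+^2$, whose derivative is $\psi$. Let $f_i(t)$ be the expectation of $\chi$ at time $t$ of the interpolation, given $\sigma=i$. Since $\mathbb E_i\psi(Z_*)=ig_*/s$, equations (3) and (9) give
$$f_i'(0)=\frac{ig_*}s\int x\,d\Delta_i+\rho\int x^2\,d\Delta_i+\tilde O(\eta\rho),\qquad f_i''(t)=2\rho\Big(\int x\,d\Delta_i\Big)^2+\tilde O(\eta\rho).$$
By (20), $\mathbb E(1-|Z|)_+^2-\mathbb E(1-|Z_*|)_+^2=\rho(-\omega/2+\tilde O(\eta))$. Apply Taylor's formula, average over $i$, and use (19) and (22). This yields
$$\mathbb E|Z|-\mathbb E|Z_*|=\frac{g_*(g-g_*)}s+\rho\Big(\frac{h^2}{\kappa^2}+\frac{q-\varepsilon\omega}4+\tilde O(\eta)\Big).\tag{23}$$

*The edge term.* On $J^2$, write $|x+y|=1+xy-w(x,y)$. The function $w$ is symmetric, is invariant under changing both signs, and vanishes if $|x|=1$ or $|y|=1$. Its other values are given by
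$$w(0,0)=1,\qquad w(0,\tfrac12)=\tfrac12,\qquad w(\tfrac12,\tfrac12)=\tfrac14,\qquad w(\tfrac12,-\tfrac12)=\tfrac34.$$
By (20), $\mathbb Ew(m,m')=\rho^2(1+\omega^2+\tilde O(\eta))$. Also $d\,\mathbb E[mm']=h^2/d+g^2/s$. Hence
$$\frac d4\big(\mathbb E|m+m'|-\mathbb E|m_*+m_*'|\big)=\frac{g^2-g_*^2}{4s}+\rho\Big(\frac{h^2}{2\kappa}-\frac{\kappa\omega^2}8+\tilde O(\eta)\Big).\tag{24}$$

*The field term.* Poisson size-biasing and $\mathbb E\operatorname{sg}Z=0$ give
$$\mathbb E[F\operatorname{sg}Z]=-\tfrac q2\,\mathbb E\operatorname{sg}(Z-\tfrac12)=q\,\mathbb P(Z=\tfrac12)=\rho\mathcal E.$$

Now combine the three terms. The contributions involving $g$ add up to $(g-g_*)^2/(4s)$, which is $\rho\mathcal E$ by (22). Using (21), we obtain
$$\mathcal B(m,F)-\Phi=\rho\Big(\frac{\varepsilon h^2}{2\kappa^2}-\frac{\kappa\omega^2}8-\frac q8+\mathcal E\Big)=\rho\Big(-\frac\varepsilon8+\mathcal E\Big).\tag{25}$$

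### Step 3: realising the law by an almost fixed rule

Let $\mathcal M$ consist of all rules, with any marks, for which $(\sigma,m)$ has the law from Step 1. This class is nonempty, closed under mixtures, and preserved by $\Psi=\Psi_F$. Lemma 3 no longer gives contraction. However, differences between two rules with the same law partly cancel.

**Lemma 6.** If $m,\tilde m\in\mathcal M$ and $D=D(m,\tilde m)$, then
$$D(\Psi m,\Psi\tilde m)\le(1+2\varepsilon)D-\tfrac1{50}\min(D,D^2).$$

*Proof.* First let $D\le1$, and condition on $\sigma=i$. Let $X_+$ and $X_-$ be the sums over the children of the positive and negative parts of $m-\tilde m$. These are independent compound Poisson variables with jumps in $[\frac12,2]$.

Since $m$ and $\tilde m$ have the same law given the type, $X_+$ and $X_-$ have a common mean $D_i/2$, where $D_i=D(1+O(s/d))$. Each is at least $\frac12$ with probability at least $1-e^{-D_i/4}\ge D/5$. Therefore
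$$\mathbb E_i|X_+-X_-|=D_i-2\,\mathbb E_i\min(X_+,X_-)\le D_i-D^2/25.$$

The children with $m=\tilde m\in\{\pm1\}$ contribute $iY$ to both sums, with $Y$ as in Lemma 2. The number $M$ of other children is Poisson with mean $O(1)$. Condition on these other children and on $F$. As in (9), Lemma 2 bounds the conditional expectation of $|\Psi m-\Psi\tilde m|$ by
$$2\rho\,|X_+-X_-|\,\big(1+\tilde O(\eta)e^{\eta(M+|F|)}\big).$$
By (2), $\mathbb E_i[(X_++X_-)e^{\eta(M+|F|)}]=O(D)$. Hence
$$D(\Psi m,\Psi\tilde m)\le\kappa(D-D^2/25)+\tilde O(\eta)D\le(1+2\varepsilon)D-D^2/25.$$

If $D>1$, put $k=\lceil D\rceil$ and take the $(j/k)$-mixtures for $0\le j\le k$, all using the same mark. Consecutive ones are at distance $D/k\in[\frac12,1]$. Summing the bound just proved gives the claim. ∎

**Lemma 7.** Some $m\in\mathcal M$ satisfies $D(m,\Psi m)=O(\varepsilon^2)$.

*Proof.* Let $\iota=\inf_{m\in\mathcal M}D(m,\Psi m)$. We may assume $\iota>0$. Choose $m_1\in\mathcal M$ with $D(m_1,\Psi m_1)\le2\iota$.

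Give each vertex a fresh coin with success probability $\theta=3\varepsilon$. Let $\Gamma m$ equal $m_1$ if the root's coin succeeds, and $\Psi m$ otherwise. The root's coin is independent of $(\sigma,m_1,\Psi m)$, since $\Psi m$ uses only the coins of other vertices. So $\Gamma$ preserves $\mathcal M$, and its Lipschitz constant is at most $(1-\theta)(1+2\varepsilon)<1$. The rules in $\mathcal M$ that use the present marks form a complete space. Let $m$ be the fixed point of $\Gamma$ in it.

Put $y=D(m_1,\Psi m)$ and $z=D(m_1,m)=(1-\theta)y$. Then $\iota\le D(m,\Psi m)=\theta y$, so $z>0$. The triangle inequality and Lemma 6 give
$$y\le2\iota+(1+2\varepsilon)z-\tfrac1{50}\min(z,z^2)\le2\theta y+y-\tfrac1{50}\min(z,z^2).$$
Thus $\min(1,z)\le200\theta$. For small $\gamma_0$ this forces $z=O(\varepsilon)$. Hence $D(m,\Psi m)=\theta y=O(\varepsilon^2)$. ∎

### Conclusion

Take $m$ from Lemma 7. Distinct elements of $J$ differ by at least $\frac12$, so $d\,\mathbb P(m\ne\Psi m)=O(\varepsilon^2)$. By Lemma 5(2), (8) and (25),
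$$\mathcal C(m,F)\le\Phi+\rho\Big(-\frac\varepsilon8+\mathcal E\Big)\le\Phi-\frac{\rho\varepsilon}9\le\Phi-\frac\gamma{36d}.$$
The last step uses $\rho\ge1/(2d)$ and $\varepsilon\ge\gamma/2$. By (21), $\mathbb E\operatorname{sg}Z=0$. Lemma 5(1) now gives $\operatorname{bis}(G)/n\le\Phi-\gamma/(40d)$ w.h.p. ∎

## References

[1] A. Coja-Oghlan, O. Cooley, M. Kang, K. Skubch, *The minimum bisection in the planted bisection model*, arXiv:1505.02985; Theory of Computing 13(8) (2017), 1–22. Statements and numbering refer to the arXiv version.

[2] A. Coja-Oghlan, *A spectral heuristic for bisecting random graphs*, Random Structures & Algorithms 29 (2006), 351–398.

[3] S. Sen, *Optimization on sparse random hypergraphs and spin glasses*, arXiv:1606.02365.

[4] A. Dembo, A. Montanari, S. Sen, *Extremal cuts of sparse random graphs*, Annals of Probability 45 (2017), 1190–1217.

[5] O. Cooley, J. Lee, J. B. Ravelomanana, *Warning Propagation: stability and subcriticality*, arXiv:2111.15577.

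[6] M. Mézard, A. Montanari, *Information, Physics, and Computation*, Oxford University Press, 2009.

[7] L. Zdeborová, *Statistical physics of hard optimization problems*, arXiv:0806.4112, Appendix C.2.

[8] K. Goebel, *On the minimal displacement of points under Lipschitzian mappings*, Pacific Journal of Mathematics 45 (1973), 151–163.

[9] M. Luczak, C. McDiarmid, *Bisecting sparse random graphs*, Random Structures & Algorithms 18 (2001), 31–38.
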